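\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cx}{\C^{\times}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\Po}{\Pi^{\circ}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bd}{\mathbf{d}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cok}{cok}
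\newcommand{\newword}[1]{\emph{\textbf{#1}}}
\setlist[enumerate]{label=\textup{(\alph*)}}

\title{Splicing positroid varieties along arbitrary cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gorsky, Kim, Scroggin and Simental showed that inverting one column of cluster variables turns a skew shaped positroid into a product of two others. We consider any open positroid variety and any set $\CS$ of face labels of its plabic graphs that contains the Grassmann necklace. We prove that the nonvanishing locus of $\CS$ is, up to a torus factor, a product of open positroid varieties if and only if $\CS$ is weakly separated and connected. In that case the isomorphism can be chosen quasi-cluster. Otherwise there is not even a homotopy equivalence. We also prove that every product decomposition of a smooth cluster variety of really full rank is quasi-cluster, and that the splicing maps for skew shaped positroids are strictly associative.
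\end{abstract}
\maketitle

\section{Introduction}

This paper classifies the ways to cut an open positroid variety into positroid varieties along faces of plabic graphs. The first cuts of this kind were found in \cite{GS,GKSS}.

\subsection{Main results}
Gorsky, Kim, Scroggin and Simental \cite[Theorem 1.1.2]{GKSS} cut a skew diagram $\lambda/\mu$ along a vertical line. They construct a quasi-cluster isomorphism
\begin{equation}\label{eq: GKSS}
\Phi_a:U_a\xrightarrow{\sim}S^\circ_{\lambda^{a,L}/\mu^{a,L}}\times S^\circ_{\lambda^{a,R}/\mu^{a,R}},
\end{equation}
where $U_a$ is the open subset of the skew shaped positroid $S^\circ_{\lambda/\mu}$ on which the Pl\"ucker coordinates in the $a$-th column are nonzero. We allow both the positroid and the cut to be arbitrary.

Let $\Po\subseteq\mathrm{Gr}(k,n)$ be an open positroid variety. A \newword{face label} is a $k$-subset of $[n]$ which is the source label of a face in some reduced plabic graph for $\Po$. For the top-dimensional positroid, every $k$-subset is a face label. The labels of the boundary faces form the Grassmann necklace $\CI$. For a set $\CS\supseteq\CI$ of face labels, possibly coming from different graphs, put
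\[
U_\CS=\{V\in\Po:\Delta_I(V)\neq0\text{ for all }I\in\CS\}.
\]
Two $k$-subsets $I,J$ are \newword{weakly separated} if there are no cyclically ordered $a,b,a',b'$ with $a,a'\in I\setminus J$ and $b,b'\in J\setminus I$. They are \newword{adjacent} if $|I\setminus J|=1$. We call $\CS$ weakly separated if its elements are pairwise so. Adjacency makes $\CS$ into a graph, and we call $\CS$ \newword{connected} if this graph is connected. Cohomology has rational coefficients unless stated otherwise.

\begin{theorem}\label{thm: main}
Let $\Po$ be an open positroid variety of dimension $d$, and let $\CS\supseteq\CI$ be any set of face labels. The following are equivalent.
\begin{enumerate}
\item $\CS$ is weakly separated and connected.
\item For some $s\ge0$, $U_\CS\times(\Cx)^s$ is isomorphic to a product of open positroid varieties.
\item For some $s\ge0$, $U_\CS\times(\Cx)^s$ is homotopy equivalent to such a product.
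\item $\dim H^d(U_\CS)=1$ and $H^3(U_\CS)=H^1(U_\CS)\cdot H^2(U_\CS)$.
\end{enumerate}
Suppose that they hold, and freeze $\CS$ in a plabic seed containing it. Then the connected components of the remaining mutable quiver are the mutable quivers of explicit reduced plabic graphs $G_1,\dots,G_r$, and there is a quasi-cluster isomorphism
\begin{equation}\label{eq: main}
U_\CS\times(\Cx)^s\xrightarrow{\sim}\Po_{G_1}\times\cdots\times\Po_{G_r}\times(\Cx)^t
\end{equation}
for all $s,t\ge0$ such that the two sides have the same dimension.
\end{theorem}

The torus factor in (b) and (c) cannot be omitted in general, see Example \ref{ex: torus}. The two conditions in (a) are detected separately by the two conditions in (d).

\begin{theorem}\label{thm: obstruction}
Let $\Po$, $d$ and $\CS$ be as in Theorem \ref{thm: main}.
\begin{enumerate}
\item If $\CS$ is weakly separated and has $c$ connected components, then
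\[
\dim H^3(U_\CS)\big/\big(H^1(U_\CS)\cdot H^2(U_\CS)\big)=c-1.
\]
\item If $\CS$ is not weakly separated, then $\dim H^d(U_\CS)\ge2$.
\end{enumerate}
\end{theorem}

\begin{example}
The top positroid $\Po_{4,8}\subset\mathrm{Gr}(4,8)$ is the skew shaped positroid of the $4\times4$ square, and $\CI$ consists of the cyclic intervals. The mutable boxes on the main diagonal have labels $4678$, $3478$, $2348$. No cyclic interval is adjacent to $3478$. Hence $\{\Delta_{3478}\neq0\}\subset\Po_{4,8}$ is not homotopy equivalent to a product of positroid varieties.

Inverting all three coordinates gives a connected collection $\CS$, and the remaining quiver consists of two oriented triangles. An oriented triangle is also the mutable quiver of a plabic graph for $\Po_{2,6}$. By Proposition \ref{prop: splicing}, this diagonal cut gives $U_\CS\cong\Po_{2,6}\times\Po_{2,6}$.
\end{example}

Our next result says that disconnecting the quiver is the only source of product decompositions. It applies to the nonvanishing locus of any set of variables from any one seed, plabic or not, of an open positroid variety.

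\begin{theorem}\label{thm: rigid}
Let $X$ be a smooth cluster variety with a skew-symmetric seed of really full rank and mutable quiver $Q$.
\begin{enumerate}
\item For every isomorphism of varieties $X\cong X_1\times X_2$, there are cluster structures of really full rank on $X_1$ and $X_2$ which make it quasi-cluster. The quiver $Q$ is the disjoint union of their mutable quivers.
\item Every way of writing $Q$ as a disjoint union of two quivers arises from a product decomposition of $X\times(\Cx)^s$, for some $s\ge0$.
\end{enumerate}
\end{theorem}

Call a variety of positive dimension \newword{indecomposable} if it is not a product of two varieties of positive dimension.

\begin{corollary}\label{cor: unique}
If $\CS$ is weakly separated and connected, then $U_\CS\cong Y_1\times\cdots\times Y_r\times(\Cx)^m$ for some $m\ge0$, where $Y_j$ is indecomposable and $\Po_{G_j}$ is the product of $Y_j$ with a torus. Up to order and isomorphism of the factors, this is the only factorization of $U_\CS$ into indecomposable varieties.
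\end{corollary}

\subsection{Skew shaped positroids}
When a skew diagram $\theta$ is cut into skew diagrams, no torus is needed and the splicing map has a closed formula. Write $\bn$, $\be$ and $\bd=\bn+\be$ for the steps north, east and northeast, in French notation. Let $x_b$ be the cluster variable of $S^\circ_\theta$ in the box $b$, set $x_b=1$ for $b\notin\theta$, and put $t_b=x_b/x_{b-\bd}$ for $b\in\theta$.

\begin{theorem}\label{thm: skew}
Let $\theta=\theta_1\sqcup\dots\sqcup\theta_r$ be any partition of $\theta$ into skew diagrams. Let $U\subseteq S^\circ_\theta$ be the locus where $x_b\ne0$ whenever $b$ and $b+\bd$ lie in different parts. There is a unique quasi-cluster isomorphism
\[
U\xrightarrow{\sim}S^\circ_{\theta_1}\times\cdots\times S^\circ_{\theta_r}
\]
which preserves every function $t_b$. These maps are strictly compatible with refining the partition. For a vertical cut, the map is \eqref{eq: GKSS}.
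\end{theorem}

\begin{remark}
In \cite[Remark 1.1.5]{GKSS} it is expected that making two vertical cuts in the two possible orders gives maps that differ by frozen monomials. By Theorem \ref{thm: skew}, the two maps are equal.
\end{remark}

\subsection{Methods and earlier work}
The case of \eqref{eq: GKSS} for the top positroid is due to Gorsky and Scroggin \cite{GS}. In \cite{GKSS2}, splicing maps are constructed for all braid varieties by cutting a braid word in two. They are conjectured there to be quasi-cluster, and this is proved for double Bott--Samelson varieties. Mizuno \cite{Mizuno} proved a further case. These papers construct particular families of splittings. We are not aware of an earlier classification of cuts, or of an earlier obstruction to splicing.

Our construction of \eqref{eq: main} uses the plabic tilings of Oh, Postnikov and Speyer \cite{OPS}. Regions bounded by closed curves in such tilings were studied in \cite{DKK,FG,FSB}. We also use the observation of Lam and Speyer \cite{LS1} that, in really full rank, the mutable quiver determines a cluster variety up to torus factors.

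Most of the work lies in the converse. We compute $H^3$ by counting the components of the locus where two variables of a seed vanish. For acyclic quivers, a Gysin computation of this kind was done in all degrees by Lam and Speyer \cite{LS2}. Plabic quivers have oriented cycles, and we show that each tile contributes exactly one extra component. The Chow vanishing theorem of Hlavinka \cite{Hlavinka} then implies that there are no others.

For seeds which are not plabic, Theorem \ref{thm: rigid} decides when a cut gives a product, but we do not decide when the factors are positroid varieties. Example \ref{ex: kronecker} shows that condition (d) no longer implies (b) in that generality.

\section{Background}

\subsection{Cluster varieties}
All seeds are skew-symmetric, and frozen variables are inverted. Let $\Sigma$ be a seed with variables $x_1,\dots,x_d$, set of mutable vertices $A$, and mutable quiver $Q$. We write Laurent monomials as $x^u$ with $u\in M_\Z=\Z^d$. Let $e_i$ be the standard basis of $M_\Z$, let $\partial_i$ be the dual basis, and let $F_\Z$ be the span of the $e_i$ with $i\notin A$. Put $M=M_\Z\otimes\Q$ and $F=F_\Z\otimes\Q$. The exchange ratio at $i\in A$ is
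\[
\widehat y_i=x^{y_i},\qquad y_i=\sum_jb_{ji}e_j,\qquad b_{ji}=\#\{j\to i\}-\#\{i\to j\}.
\]
The seed has \newword{really full rank} if the $y_i$ are part of a basis of $M_\Z$, or equivalently if the rows of $(b_{ji})$ span $\Z^A$. This is preserved by mutation and by freezing. Let $T$ be the cluster torus of $\Sigma$, and let $T_i$ be the torus of its mutation at $i$. In full rank, the upper cluster algebra is
\begin{equation}\label{eq: upper}
\CU(\Sigma)=\C[T]\cap\bigcap_{i\in A}\C[T_i],
\end{equation}
see \cite[Corollary 1.9]{BFZ}. From now on, a \newword{cluster variety} is a smooth affine variety $X$ with a seed $\Sigma$ of really full rank such that $\C[X]=\CU(\Sigma)$. By \eqref{eq: upper}, the upper cluster algebra of a disjoint union of seeds is the tensor product of their upper cluster algebras. Adding an isolated frozen vertex multiplies $X$ by $\Cx$.

\begin{lemma}\label{lem: basic}
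Let $X$ be a cluster variety.
\begin{enumerate}
\item For $S\subseteq A$, the locus where $x_i\neq0$ for all $i\in S$ is the cluster variety obtained by freezing $S$. In particular, cluster tori are open in $X$.
\item For $i\ne j$, every component of $\{x_i=x_j=0\}$ has codimension $2$.
\item The form $\Omega=\dlog x_1\wedge\dots\wedge\dlog x_d$ is regular on $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Localization commutes with the finite intersection \eqref{eq: upper}. Inverting the variables in $S$ does not change $\C[T_i]$ for $i\notin S$, and makes it contain $\C[T]$ for $i\in S$. This proves (a).

By \eqref{eq: upper}, the open set $T\cup\bigcup_iT_i$ has the same regular functions as the smooth affine variety $X$. So its complement has codimension at least $2$. At most one $x_i$ vanishes at each point of this open set, and (b) follows from Krull's height theorem. A mutation changes $\Omega$ only by a sign, which gives (c).
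\end{proof}

Suppose that $\Sigma$ and $\Sigma'$ have the same mutable quiver. Consider a lattice isomorphism $g:M_\Z\to M'_\Z$ such that
\begin{equation}\label{eq: quasi}
g(F_\Z)=F'_\Z,\qquad g(e_i)\in e_i'+F'_\Z,\qquad g(y_i)=y'_i\qquad(i\in A).
\end{equation}
These conditions persist under mutation \cite{Fraser}, so $x^u\mapsto (x')^{g(u)}$ identifies $\CU(\Sigma)$ with $\CU(\Sigma')$. Such a map is a \newword{quasi-cluster isomorphism}, in the same sense as in \cite{GKSS}.

Let $B=(b_{ij})_{i,j\in A}$, and let $\cok(Q)$ be the quotient of $\Z^A$ by the row span of $B$. Part (a) of the next lemma is essentially contained in \cite[Section 5]{LS1}.

\begin{lemma}\label{lem: lattice}
Let $\Sigma,\Sigma'$ be seeds of really full rank with the same mutable quiver $Q$.
\begin{enumerate}
\item They become quasi-cluster isomorphic after adding isolated frozen vertices to both.
\item If $\cok(Q)$ is free and they have the same number of frozen vertices, then they are quasi-cluster isomorphic.
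\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ and $C'$ be the matrices of frozen rows, with $m$ and $m'$ rows. These rows define surjections $\phi:\Z^m\to\cok(Q)$ and $\phi':\Z^{m'}\to\cok(Q)$. For $m=m'$, a solution of \eqref{eq: quasi} is a block matrix $\left(\begin{smallmatrix}1&0\\g_1&g_2\end{smallmatrix}\right)$ with $g_2\in\mathrm{GL}_m(\Z)$ and $C'=g_1B+g_2C$. It exists exactly when $\phi$ and $\phi'$ differ by an automorphism of $\Z^m$.

In (b), both surjections split and have free kernels of equal rank, so this is the case. For (a), lift $\phi'$ through $\phi$ and lift $\phi$ through $\phi'$. This shows that both $(\phi,0)$ and $(0,\phi')$ differ from $(\phi,\phi')$ by automorphisms of $\Z^m\oplus\Z^{m'}$.
\end{proof}

\subsection{Logarithmic forms}\label{sec: log}
A regular form on a smooth variety $U$ is \newword{logarithmic} if it has logarithmic poles along the boundary of a normal crossing compactification. Such forms are preserved by pullbacks and wedge products. By Deligne \cite[Section 3.2]{Deligne}, logarithmic $p$-forms are closed and map isomorphically onto the $p$-th step of the Hodge filtration of $H^p(U,\C)$. On the torus $T$ they are the invariant forms, and we identify $H^p(T)=\Lambda^pM$, with $e_i$ corresponding to $\dlog x_i/(2\pi\sqrt{-1})$. We need two consequences.

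\begin{enumerate}[label=(L\arabic*)]
\item If a morphism $T\to U$ is injective on $H^p$, then every class in $H^p(U)$ is represented by a logarithmic form, and this form pulls back to an invariant form on $T$. This follows from strictness of the Hodge filtration.
\item A regular form on $U$ is logarithmic if it is a constant linear combination of forms $\dlog f_1\wedge\dots\wedge\dlog f_p$ with $f_i$ rational. Indeed, the sheaf of logarithmic forms is locally free, so it suffices to check this at the generic points of the boundary.
\end{enumerate}

For a connected space $U$, put
\[
q_2(U)=\dim H^2(U)/(H^1\cdot H^1),\qquad q_3(U)=\dim H^3(U)/(H^1\cdot H^2).
\]
These are homotopy invariants. They vanish for tori, and they are additive under products by the K\"unneth formula.

\subsection{Positroid varieties and plabic tilings}
We refer to \cite{Postnikov} for plabic graphs, trips and moves. Any two reduced plabic graphs for $\Po$ are related by moves \cite[Theorem 13.4]{Postnikov}. Such a graph $G$ defines a \newword{plabic seed}. Its variables are the $\Delta_I$ for the face labels $I$ of $G$, those with $I\in\CI$ are frozen, and its quiver is dual to $G$. By \cite{GL,MS}, both the cluster algebra and the upper cluster algebra of this seed equal the coordinate ring of the cone $\widehat\Pi^\circ\cong\Po\times\Cx$. Setting one frozen variable to $1$ gives a seed for $\Po$, which is smooth and affine \cite{KLS}.

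The next lemma shows that $\Po$ and $\widehat\Pi^\circ$ are cluster varieties in our sense. It is known (compare \cite{GLlinks}), and we include a proof using the surface of Goncharov and Kenyon \cite{GK}.

\begin{lemma}\label{lem: surface}
A plabic seed for $\Po$ has really full rank, and $\cok(Q)$ is free.
\end{lemma}

\begin{proof}
Take $G$ bipartite. Reverse the cyclic order at its black vertices and thicken it to an oriented surface $\mathsf S$. Then $\partial\mathsf S=\alpha\cup\beta$, where $\alpha$ consists of $n$ short arcs at the boundary vertices and $\beta$ consists of the trips. Since $G$ is reduced, it has no closed trips, so $\beta$ is a disjoint union of arcs.

Use integer homology. The boundaries $\gamma_i$ of the interior faces form a basis of $H_1(\mathsf S)$. The boundaries of all faces except one boundary face form a basis of $H_1(\mathsf S,\alpha)$. Two such curves cross once along each common edge, and $\gamma_j\cdot\gamma_i=b_{ji}$ up to a global sign. By Lefschetz duality, $(b_{ji})$ and $B$ are therefore the matrices of the maps
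\[
H_1(\mathsf S)\to H_1(\mathsf S,\beta)\cong H_1(\mathsf S,\alpha)^*,\qquad H_1(\mathsf S)\to H_1(\mathsf S,\partial\mathsf S)\cong H_1(\mathsf S)^*.
\]
The first map is injective because $H_1(\beta)=0$. The cokernels embed in the free groups $H_0(\beta)$ and $H_0(\partial\mathsf S)$.
\end{proof}

\begin{theorem}[Hlavinka {\cite[Theorem 1.1]{Hlavinka}}]\label{thm: chow}
If $\Po$ is an open positroid variety of dimension $d$, then the Chow groups $CH^p(\Po)$ vanish for $p>0$, and $\dim H^d(\Po)=1$.
\end{theorem}

Let $\CC$ be the set of face labels of $G$. Fix a convex polygon with consecutive vertices $p_1,\dots,p_n\in\R^2$, and draw $I\in\CC$ at the point $\sum_{i\in I}p_i$. A white \newword{clique} consists of all labels in $\CC$ containing a given $(k-1)$-set. A black clique consists of all labels in $\CC$ contained in a given $(k+1)$-set. A clique with at least three elements is the vertex set of a convex polygon, called a \newword{tile}. The \newword{plabic tiling} consists of the points of $\CC$, the tiles and their sides, and the segments joining adjacent labels that lie in no common tile.

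\begin{theorem}[Oh--Postnikov--Speyer {\cite[Theorem 1.5 and Sections 9, 11]{OPS}}]\label{thm: OPS}\leavevmode
\begin{enumerate}
\item The set $\CC$ is weakly separated. Every weakly separated set of face labels for $\Po$ is contained in the set of labels of a single reduced plabic graph for $\Po$.
\item The plabic tiling is a polygonal complex embedded in the plane. It is the dual complex of $G$, after contracting unicolored edges and removing bivalent vertices.
\end{enumerate}
\end{theorem}

The paper \cite{OPS} uses target labels, and reflecting the disk gives the version for source labels. By (b), the tiling is contractible and its interior vertices are the elements of $\CC\setminus\CI$. Each edge at an interior vertex separates a white tile from a black tile. These edges are the arrows of the quiver, each with multiplicity one. They run clockwise around the tiles of one color and counterclockwise around those of the other. Note also that three pairwise adjacent labels always lie in a common tile.

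\section{Cohomology and products of cluster varieties}

In this section $X$ is a cluster variety of dimension $d$, and $A_1,\dots,A_r$ are the vertex sets of the connected components of $Q$.

\subsection{Cohomology in low degrees}
Write $\iota_i$ for contraction with $\partial_i$ on $\Lambda^\bullet M$. The Gekhtman--Shapiro--Vainshtein form \cite{GSV} of the $j$-th component is
\[
\omega_j=\sum_{i\in A_j}e_i\wedge\Big(y_i-\frac12\sum_{l\in A}b_{li}e_l\Big).
\]
It satisfies $\iota_i\omega_j=y_i$ for $i\in A_j$, and $\iota_i\omega_j=0$ for $i\in A\setminus A_j$. Let $Z\subset X$ be the locus where at least two of the $x_i$ vanish, and let $\nu$ be the number of its irreducible components.

\begin{proposition}\label{prop: cohomology}\leavevmode
\begin{enumerate}
\item Restriction to $T$ identifies $H^1(X)$ with $F$, and $H^2(X)$ with $\Lambda^2F\oplus\bigoplus_j\Q\omega_j$. In particular, $q_2(X)=r$.
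\item If $CH^2(X)=0$, then $q_3(X)=\binom{|A|}2-|A|+r-\nu$.
\end{enumerate}
\end{proposition}

Steps 2 and 3 below recover, in low degrees, the description of top weight cohomology in \cite{LS1}.

\begin{proof}
\textbf{Step 1: Exact sequences.} Put $X'=X\setminus Z$. By Lemma \ref{lem: basic}(b), $H^p(X)=H^p(X')$ for $p\le2$, and there is an exact sequence
\begin{equation}\label{eq: codim two}
0\to H^3(X)\to H^3(X')\to\Q^\nu\to H^4(X)
\end{equation}
whose last map sends a component of $Z$ to its cycle class.

We have $X'=T\sqcup\bigsqcup_{i\in A}D_i$, where $D_i$ is the locus on which only $x_i$ vanishes. By Lemma \ref{lem: basic}(a), $T\cup D_i$ is the hypersurface in $\C^2\times(\Cx)^{d-1}$ given by the exchange relation at $i$. So $D_i$ is a smooth divisor with equation $x_i$, and $D_i\cong\C\times\{\widehat y_i=-1\}\subset\C\times(\Cx)^{d-1}$. As $y_i$ is primitive, $H^\bullet(D_i)=\Lambda^\bullet M_i$ with $M_i=\ker(\partial_i)/\Q y_i$. The residue along $D_i$ is $\iota_i$ modulo $y_i$, and the Gysin sequence reads
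\begin{equation}\label{eq: gysin}
\cdots\to H^p(X')\to\Lambda^pM\xrightarrow{\rho_p}\bigoplus_{i\in A}\Lambda^{p-1}M_i\to H^{p+1}(X')\to\cdots.
\end{equation}
The map $\rho_1$ is surjective with kernel $F$. Hence $H^1(X)=F$ and $H^2(X)=\ker\rho_2$.

\smallskip
\textbf{Step 2: The kernel of $\rho_2$.} We have $\eta\in\ker\rho_2$ exactly when $\iota_i\eta=c_iy_i$ for scalars $c_i$, $i\in A$. The identity $\iota_i\iota_l=-\iota_l\iota_i$ gives $b_{il}(c_i-c_l)=0$, so $c_i$ is constant on each component. After subtracting a combination of the $\omega_j$, all $\iota_i\eta$ vanish, so $\eta\in\Lambda^2F$. This proves (a).

\smallskip
\textbf{Step 3: The kernel of $\rho_3$.} We claim that $\ker\rho_3=F\wedge\ker\rho_2$. One inclusion is clear. Let $\eta\in\ker\rho_3$ and write $\iota_i\eta=y_i\wedge z_i$ with $\partial_i(z_i)=0$. The vector $z_i$ may be replaced by any point of the line $L_i=z_i+\Q y_i$. For $i\ne l$ in $A$, anticommutativity gives
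\[
b_{li}(z_i-z_l)=\partial_l(z_i)\,y_i+\partial_i(z_l)\,y_l.
\]
If $b_{il}=0$, then $\partial_l$ vanishes on $L_i$, since $y_i$ and $y_l$ are independent. If $b_{il}\ne0$, then $L_i$ and $L_l$ meet at the point
\[
z_{il}=z_i-\frac{\partial_l(z_i)}{b_{li}}y_i=z_l-\frac{\partial_i(z_l)}{b_{il}}y_l,
\]
which is the unique zero of $\partial_l$ on $L_i$.

Let $l,m$ be distinct neighbors of $i$ in $Q$. If $b_{lm}=0$, then $\partial_m$ vanishes at $z_{il}\in L_l$, so $z_{il}=z_{im}$. If $b_{lm}\neq0$, then the differences $z_{il}-z_{im}$, $z_{im}-z_{lm}$, $z_{lm}-z_{il}$ are multiples of $y_i,y_m,y_l$ and sum to zero. So again $z_{il}=z_{im}$.

It follows that the lines $L_i$, $i\in A_j$, have a common point $f_j$ at which all $\partial_i$ with $i\in A_j$ vanish. (If $A_j=\{i\}$, take $f_j=z_i$.) The $\partial_l$ with $l\in A\setminus A_j$ vanish on all these lines, so $f_j\in F$. Now $\eta-\sum_j\omega_j\wedge f_j$ is killed by every $\iota_i$, $i\in A$, and hence lies in $\Lambda^3F$. This proves the claim.

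\smallskip
\textbf{Step 4: Dimension count.} By (L1), the classes in $H^1(X)\cdot H^2(X)$ are represented by logarithmic forms, so they restrict injectively to $T$. By Step 3, this space has the same dimension as $\ker\rho_3$. If $CH^2(X)=0$, the last map in \eqref{eq: codim two} is zero. Together with \eqref{eq: gysin}, this gives $q_3(X)=\dim\operatorname{coker}\rho_2-\nu$. Finally, by (a),
\[
\dim\operatorname{coker}\rho_2=|A|(d-2)-\binom d2+\binom{d-|A|}2+r=\binom{|A|}2-|A|+r.\qedhere
\]
\end{proof}

The \newword{support} of a component of $Z$ is the set of $i$ such that $x_i$ vanishes identically on it.

\begin{lemma}\label{lem: supports}
Suppose that $C\subseteq A$ is a pair of vertices with no arrows between them, or that the full subquiver on $C$ is an oriented cycle with simple arrows. Then $C$ is the support of a component of $Z$.
\end{lemma}

\begin{proof}
Number the vertices of $C$ as $1,\dots,\ell$, in cyclic order in the second case. Let $U\subseteq X$ be the open set where $x_j\ne0$ for all $j\notin C$. We first find a point of $U$ with $x_1=x_2=0$.

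If $b_{12}=0$, consider the torus of the seed obtained by mutating at $1$ and $2$. It lies in $U$, and on it $x_1$ and $x_2$ equal $1+\widehat y_1$ and $1+\widehat y_2$ up to monomials. Here $\widehat y_1,\widehat y_2$ are independent characters of this torus, so they take the value $-1$ simultaneously.

For a cycle, mutate at $\ell,\ell-1,\dots,3$ in this order. Each mutation before the last shortens the cycle through $1$ and $2$ by one vertex, and the last removes the arrow $1\to2$. The variables $x_1,x_2$ and $x_j$ for $j\notin C$ are unchanged, so the previous argument applies to the new seed.

In the case of a cycle, the exchange relations on $U$ have the form $x_ix_i'=u_ix_{i-1}+v_ix_{i+1}$, with units $u_i,v_i$ and indices modulo $\ell$. So in both cases $x_1=x_2=0$ forces $x_i=0$ on $U$ for all $i\in C$. Thus a component of $\{x_1=x_2=0\}$ which meets $U$ has support $C$. It is a component of $Z$ by Lemma \ref{lem: basic}(b).
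\end{proof}

\subsection{Proof of Theorem \ref{thm: rigid}}

\begin{proof}[Proof of part \textup{(a)}]
Identify $X$ with $X_1\times X_2$. Both factors are smooth, affine and irreducible.

\smallskip
\textbf{Step 1: Splitting the two-form.} Let $\omega=\sum_j\omega_j$. By the K\"unneth formula and Proposition \ref{prop: cohomology}(a),
\[
F=F_1\oplus F_2,\qquad\omega=\eta_1+\eta_2+\eta_0,
\]
where $F_s=H^1(X_s)$ and $\eta_s\in H^2(X_s)$ for $s=1,2$, and $\eta_0\in\Lambda^2F$. By (L1), the invariant form $\eta_s$ and the invariant forms in $F_s$ are pulled back from $X_s$.

\smallskip
\textbf{Step 2: Splitting the tangent space.} Identify each tangent space of $T$ with $N=\operatorname{Hom}(M,\C)$. Consider the subspaces
\[
N_1=\{v:\iota_v\eta_2=0,\ v(F_2)=0\},\qquad N_2=\{v:\iota_v\eta_1=0,\ v(F_1)=0\},
\]
which are defined over $\Q$. At every point of $T$, the tangent space along $X_s$ is contained in $N_s$. If $v\in N_1\cap N_2$, then $v$ kills $F$. So $v=\sum_{i\in A}v_i\partial_i$ and $0=\iota_v\omega=\sum v_iy_i$, which forces $v=0$. Hence $N=N_1\oplus N_2$, and $N_s$ is the tangent space along $X_s$ at every point of $T$.

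\smallskip
\textbf{Step 3: Splitting the lattice.} Put $P_1=M_\Z\cap N_2^\perp$ and $P_2=M_\Z\cap N_1^\perp$. By Step 2, $u\in P_s$ exactly when $x^u\in\C(X_s)$, and $P_1\oplus P_2$ has finite index in $M_\Z$. Let $u\in M_\Z$ and write $\ell u=u_1+u_2$ with $\ell>0$ and $u_s\in P_s$. Restricting $x^u$ to a general slice $X_1\times\{p\}$ gives $f\in\C(X_1)$ with $f^\ell\in\Cx x^{u_1}$. Then $f$ has no zeros or poles on $T$, so it is a scalar multiple of a character. Thus $u_1/\ell\in P_1$, and also $u_2/\ell\in P_2$. We conclude that $M_\Z=P_1\oplus P_2$.

\smallskip
\textbf{Step 4: Splitting the seed.} For $i\in A$, Proposition \ref{prop: cohomology}(a) gives a scalar $c_i$ such that
\[
\iota_i\eta_1=c_iy_i\in N_2^\perp,\qquad\iota_i\eta_2=(1-c_i)y_i\in N_1^\perp.
\]
Since $y_i\ne0$, we have $c_i\in\{0,1\}$. Let $A^{(1)}=\{i:c_i=1\}$ and $A^{(2)}=\{i:c_i=0\}$. For $i\in A^{(s)}$ we get $y_i\in P_s$ and $\partial_i\in N_s$. In particular, no arrow joins $A^{(1)}$ to $A^{(2)}$.

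The surjection $(\partial_i)_{i\in A}:M_\Z\to\Z^A$ is thus the direct sum of two surjections $P_s\to\Z^{A^{(s)}}$. Choose a basis of $P_s$ consisting of lifts of the standard basis, declared mutable, and a basis of the kernel, declared frozen. With the exchange ratios $\widehat y_i$, $i\in A^{(s)}$, it defines a seed $\Sigma_s$ of really full rank in $\C(X_s)$. The identity map of $M_\Z$ satisfies \eqref{eq: quasi} for $\Sigma_1\sqcup\Sigma_2$ and $\Sigma$. Therefore
\[
\CU(\Sigma_1)\otimes\CU(\Sigma_2)=\C[X]=\C[X_1]\otimes\C[X_2].
\]
Since $\CU(\Sigma_s)\subseteq\C[X]\cap\C(X_s)=\C[X_s]$, both inclusions are equalities.
\end{proof}

\begin{proof}[Proof of part \textup{(b)}]
Let $Q=Q'\sqcup Q''$. Freezing $Q''$, respectively $Q'$, gives cluster varieties with mutable quivers $Q'$ and $Q''$. Apply Lemma \ref{lem: lattice}(a) to their product and to $X$.
\end{proof}

\section{Splicing for positroid varieties}

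\subsection{Freezing a set of faces}\label{sec: freezing}
Let $\CS\supseteq\CI$ be a weakly separated set of face labels, with $c$ connected components. Choose a reduced plabic graph whose set of labels $\CC$ contains $\CS$. By Lemma \ref{lem: basic}(a), $U_\CS$ is a cluster variety with mutable vertices $A=\CC\setminus\CS$. Let $Q_1,\dots,Q_r$ be the components of its mutable quiver $Q$. Let $K\subset\R^2$ be the union of the underlying graph of $Q$ and all tiles whose vertices lie in $A$. We write $\varepsilon$ for the number of arrows of $Q$ and $\tau$ for the number of tiles in $K$.

In each tile choose one vertex, belonging to $\CS$ if possible, and draw all diagonals from it. This gives a triangulation $\CT$ of the tiling. Let $\CT_\CS$ and $\CT_A$ be its full subcomplexes on $\CS$ and on $A$. The complement of either one deformation retracts onto the other.

\begin{lemma}\label{lem: duality}
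The underlying space of $\CT_A$ is $K$, and
\[
c-1=\dim H^1(K)=\varepsilon-|A|+r-\tau.
\]
\end{lemma}

\begin{proof}
In a tile which meets $\CS$, every new diagonal and every triangle has a vertex in $\CS$. This gives the first claim. The vertices of $\CS$ in one tile are all joined to its chosen vertex, and every edge of $\CT$ joins adjacent labels. So $\CT_\CS$ has $c$ components, and so does $|\CT|\setminus K$. The space $|\CT|$ is contractible and contains $K$ in its interior. Excision and Alexander duality give
\[
\widetilde H_0(|\CT|\setminus K)\cong H_1(|\CT|,|\CT|\setminus K)\cong H_1(\R^2,\R^2\setminus K)\cong H^1(K).
\]
The last equality of the lemma is the Euler characteristic formula, since $H^2(K)=0$.
\end{proof}

\subsection{Splicing: connected collections}

\begin{proposition}\label{prop: splicing}
Let $\CS$ be weakly separated and connected. Then each $Q_j$ is the mutable quiver of a reduced plabic graph $G_j$. For any choice of such graphs, the quasi-cluster isomorphism \eqref{eq: main} exists.
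\end{proposition}

\begin{proof}
Let $G$ be the plabic graph dual to $\CT$, where each triangle keeps the color of its tile. It is obtained from the dual graph of the tiling by expanding vertices into unicolored trivalent trees, so it is reduced.

Let $K_j$ be the component of $K$ containing $Q_j$. The closed face of $G$ labeled by $I\in A$ is the closed star of $I$ in the barycentric subdivision of $\CT$. Since $K_j$ is a full subcomplex of $\CT$, the union of the closed faces labeled by its vertices is a regular neighborhood of $K_j$. This is a connected compact planar surface, and its $H^1$ vanishes by Lemma \ref{lem: duality}. Hence it is a disk.

Enlarge this disk slightly to a disk $\mathbb D_j$, and put $G_j=G\cap\mathbb D_j$. This is a plabic graph without isolated components. Its interior faces are exactly the vertices of $Q_j$, so its mutable quiver is $Q_j$. Any sequence of moves leading from $G_j$ to a graph that admits a reduction could also be performed inside $G$. So $G_j$ is reduced.

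Now let the $G_j$ be any reduced plabic graphs with mutable quivers $Q_j$. By Lemma \ref{lem: surface}, $\cok(Q)=\bigoplus_j\cok(Q_j)$ is free. Both sides of \eqref{eq: main} are cluster varieties with mutable quiver $Q$. They have the same dimension, so Lemma \ref{lem: lattice}(b) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: unique}]
Let $\Sigma_j$ be a seed with mutable quiver $Q_j$ whose frozen rows map to a basis of $\cok(Q_j)$. Consider any seed of really full rank whose mutable quiver is a union of some of the $Q_j$. Its frozen rows generate the sum of the corresponding groups $\cok(Q_j)$. By Lemma \ref{lem: lattice}(b), it is quasi-cluster isomorphic to the union of the corresponding $\Sigma_j$ and some isolated frozen vertices.

Applying this to $\Po_{G_j}$ and to $U_\CS$ gives the stated decompositions, with $Y_j=\operatorname{Spec}\CU(\Sigma_j)$. In particular, $Y_j$ is a cluster variety. By Theorem \ref{thm: rigid}(a), any product decomposition of $Y_j$ or of $U_\CS$ distributes the components of the quiver among the factors. Each factor is then the product of a torus and of the varieties $Y_l$ for the components $Q_l$ that it receives. Comparing dimensions shows that $Y_j$ is indecomposable. Likewise, in a factorization of $U_\CS$ into indecomposables, each $Y_j$ appears once and the other factors are copies of $\Cx$.
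\end{proof}

\subsection{Obstructions: disconnected collections}

\begin{proof}[Proof of Theorem \ref{thm: obstruction}\textup{(a)}]
Keep the notation of Section \ref{sec: freezing}. Tiles are convex and edges are straight, so the full subquiver on a tile of $K$ is an oriented cycle. Lemma \ref{lem: supports} therefore gives
\[
\nu_0=\binom{|A|}2-\varepsilon+\tau
\]
distinct components of $Z\subset U_\CS$: one for each pair in $A$ not joined by an arrow, and one for each tile in $K$. Since $U_\CS$ is open in $\Po$, Theorem \ref{thm: chow} gives $CH^2(U_\CS)=0$. Proposition \ref{prop: cohomology}(b) and Lemma \ref{lem: duality} now yield
\begin{equation}\label{eq: defect}
q_3(U_\CS)=(c-1)-(\nu-\nu_0),\qquad\nu\ge\nu_0.
\end{equation}

First apply \eqref{eq: defect} to the collection $\CI$, with the same $\CC$. Consecutive terms of the necklace are equal or adjacent, so $\CI$ is connected. As $q_3\ge0$, we get $\nu=\nu_0$ for $\Po$. Thus the listed components are all the components of $Z\subset\Po$.

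For general $\CS$, the components in $U_\CS$ are the nonempty intersections of the components in $\Po$ with $U_\CS$. Such an intersection is nonempty exactly when the support is contained in $A$. So $\nu=\nu_0$ for $U_\CS$ as well, and $q_3(U_\CS)=c-1$.
\end{proof}

\subsection{Obstructions: collections that are not weakly separated}
Represent points of the cone over $\mathrm{Gr}(k,n)$ by matrices with columns $v_1,\dots,v_n$. Let $E_{ab}$ be the vector field of the flow $v_a\mapsto v_a+tv_b$, and define a skew-symmetric biderivation by
\[
\{f,g\}=\sum_{a\ne b}\sgn(b-a)\,E_{ab}(f)\,E_{ba}(g).
\]
This is a form of the standard Poisson bracket \cite{GSV}. The next lemma is the semiclassical version of the quasicommutation criterion of Leclerc and Zelevinsky \cite{LZ}.

\begin{lemma}\label{lem: bracket}
The rational function $h_{IJ}=\{\Delta_I,\Delta_J\}/(\Delta_I\Delta_J)$ on $\mathrm{Gr}(k,n)$ is constant if and only if $I$ and $J$ are weakly separated.
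\end{lemma}

\begin{proof}
Let $a$ range over $I\setminus J$ and $b$ over $J\setminus I$. Only these pairs contribute to the bracket. Modulo the columns in $I\cap J$, write $v_b=\sum_aR_{ab}v_a$. Every invertible matrix $R$ occurs at some point with $\Delta_I\Delta_J\ne0$. By Cramer's rule,
\[
h_{IJ}=\sum_{a,b}\sgn(b-a)\,R_{ab}\,(R^{-1})_{ba}.
\]
If $I$ and $J$ are weakly separated, then $\sgn(b-a)$ depends only on $a$ or only on $b$. The matrix with entries $R_{ab}(R^{-1})_{ba}$ has all row and column sums equal to $1$, so $h_{IJ}$ is constant.

Otherwise, after possibly exchanging $I$ and $J$, there are $a<b<a'<b'$ with $a,a'\in I\setminus J$ and $b,b'\in J\setminus I$. Take for $R$ a permutation matrix matching $a$ with $b$ and $a'$ with $b'$. Matching $a$ with $b'$ and $a'$ with $b$ instead lowers $h_{IJ}$ by $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: obstruction}\textup{(b)}]
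The cohomology of an affine variety $U$ vanishes above degree $\dim U$. Hence $\dim H^{\dim U}(U)$ does not change when $U$ is multiplied by a torus, and we may work with the cone $\widehat U_\CS$. Choose $I,J\in\CS$ which are not weakly separated.

\smallskip
\textbf{Case 1: The top positroid.} Let $x_0,\dots,x_d$ be the variables of a plabic seed of the cone, and let $\Omega$ be the form from Lemma \ref{lem: basic}(c). By Lemma \ref{lem: bracket}, $\{x_l,x_m\}=h_{lm}x_lx_m$ for constants $h_{lm}$. The chain rule gives
\[
h_{IJ}\,\Omega=\sum_{l<m}\pm h_{lm}\,\dlog\Delta_I\wedge\dlog\Delta_J\wedge\bigwedge_{i\ne l,m}\dlog x_i.
\]
Both $\Omega$ and $h_{IJ}\Omega$ are regular on $\widehat U_\CS$, so they are logarithmic by (L2). They are linearly independent by Lemma \ref{lem: bracket}. Hence so are their classes in $H^{d+1}(\widehat U_\CS,\C)$.

\smallskip
\textbf{Case 2: An arbitrary positroid.} Let $\CC$ be the set of labels of any reduced plabic graph for $\Po$. Extend it to the set of labels $\CC'=\CC\sqcup\mathcal O$ of a graph for the top positroid, using Theorem \ref{thm: OPS}(a). Each tile of $\CC$ is contained in the tile of $\CC'$ defined by the same $(k\pm1)$-set.

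Let $L\in\CC\setminus\CI$. An edge of the tiling of $\CC$ at $L$ lies in a white and a black tile of $\CC'$, so it is their common side. The tiles of $\CC$ fill a neighborhood of $L$, so the tiling of $\CC'$ has no other edges at $L$. Thus the two quivers have the same arrows at $L$.

Freezing $\CI\cup\mathcal O$ in the seed of $\CC'$ therefore gives the seed of $\CC$, together with isolated frozen vertices $\mathcal O$. By Lemma \ref{lem: basic}(a), the nonvanishing locus of $\CI\cup\mathcal O$ in the cone over the top positroid is isomorphic to $\widehat\Pi^\circ\times(\Cx)^{\mathcal O}$. This isomorphism preserves $\Delta_L$ for all $L\in\CC$.

A square move computes the new Pl\"ucker coordinate from five old ones by a three-term Pl\"ucker relation, which holds on both sides. All reduced plabic graphs for $\Po$ are related by moves, so the isomorphism preserves $\Delta_L$ for every face label $L$ of $\Po$. It thus identifies $\widehat U_\CS\times(\Cx)^{\mathcal O}$ with the nonvanishing locus of $\CS\cup\mathcal O$ in the cone over the top positroid. Now apply Case 1.
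\end{proof}

\subsection{Proof of Theorem \ref{thm: main}}

\begin{proof}
Proposition \ref{prop: splicing} shows that (a) implies \eqref{eq: main}. This implies (b), because $\Cx$ is the top positroid in $\mathrm{Gr}(1,2)$. Clearly (b) implies (c).

Assume (c). Theorem \ref{thm: obstruction}(a), applied to necklaces, shows that $q_3$ vanishes for all open positroid varieties. By additivity, $q_3(U_\CS)=0$. Next, the last nonzero Betti number is a homotopy invariant which is multiplicative under products. It equals $1$ for open positroid varieties by Theorem \ref{thm: chow}. For $U_\CS$ it equals $\dim H^d(U_\CS)$, because $U_\CS$ is affine and carries the nonzero logarithmic $d$-form $\Omega$. This proves (d).

Finally, (d) implies that $\CS$ is weakly separated by Theorem \ref{thm: obstruction}(b), and then that $\CS$ is connected by Theorem \ref{thm: obstruction}(a).
\end{proof}

\subsection{Examples}

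\begin{example}[The torus factor is needed]\label{ex: torus}
We claim that $\dim H^1\ge2q_2$ for every product of open positroid varieties. By additivity, it suffices to treat a connected positroid with $n\ge3$. Then $\dim H^1=n-1$, and the tiling is an $n$-gon with vertices $\CI$. Take $\CS=\CI$ in Section \ref{sec: freezing}. The edges of $\CT_\CI$ cut the $n$-gon into polygons with $n_1,n_2,\dots$ sides, where $\sum(n_i-2)=n-2$. The complement of $\CT_\CI$ retracts onto $K$, so exactly $r=q_2$ of these polygons contain an interior vertex. None of those is a triangle, because three pairwise adjacent labels lie in one tile. Hence $n-2\ge2r$, which proves the claim.

The top positroid in $\mathrm{Gr}(6,12)$ has a plabic seed whose mutable quiver is the $5\times5$ square grid \cite{Scott}. Let $A$ consist of $13$ of its vertices in a checkerboard pattern, and let $\CS$ consist of all other labels. Then $K$ is a finite set, so $\CS$ is connected by Lemma \ref{lem: duality}. However, $\dim H^1(U_\CS)=36-13=23$ and $2q_2(U_\CS)=26$. So $U_\CS$ itself is not homotopy equivalent to a product of open positroid varieties.
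\end{example}

\begin{example}[Seeds that are not plabic]\label{ex: kronecker}
A positroid variety of infinite cluster type has a seed with $b\ge2$ arrows between two mutable vertices \cite{FZ}. Freeze all other vertices to get an open set $U$. Then $q_3(U)=0$ by Proposition \ref{prop: cohomology}(b). Since the quiver is acyclic, $\dim H^d(U)=1$, see \cite{LS2} or \cite[Theorem 1.1]{Hlavinka}. So $U$ satisfies condition (d).

Suppose that $U\times(\Cx)^s$ is isomorphic to a product of open positroid varieties. By Proposition \ref{prop: cohomology}(a), the plabic quiver of this product has two mutable vertices and is connected, so it is a single arrow. The frozen variables generate the units modulo scalars, so the fibers of the map they define are intrinsic to the variety. For two vertices joined by $b$ arrows, each fiber is the disjoint union of $(\Cx)^2$ and $2b$ affine lines. Comparing Euler characteristics gives $2b=2$, a contradiction.
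\end{example}

\section{Splicing for skew shaped positroids}

\subsection{Arbitrary sets of boxes}
By \cite[Theorem 4.2.1 and Section 4.3]{GKSS}, the variables $x_b$, $b\in\theta$, form a plabic seed for $S^\circ_\theta$. A box $b\in\theta$ is mutable when $b+\bd\in\theta$, and then $b+\bn$ and $b+\be$ also lie in $\theta$. The arrows go from $b$ to $b-\be$, $b-\bn$ and $b+\bd$. So the quiver lies in the triangular lattice with steps $\pm\bn,\pm\be,\pm\bd$, and Theorem \ref{thm: main} takes the following form.

\begin{corollary}
Let $S$ be any set of mutable boxes of $\theta$. The nonvanishing locus of the variables $x_b$, $b\in S$, is a product of open positroid varieties up to a torus factor if and only if every box of $S$ can be joined, by lattice steps through boxes of $S$, to a box which is frozen or outside $\theta$.
\end{corollary}

\begin{proof}
The only chordless oriented cycles in the lattice are the elementary triangles. An elementary triangle of mutable boxes has pairwise adjacent labels joined by edges, so it is a tile. Hence $K$ is the full subcomplex of the lattice on the mutable boxes outside $S$. By Lemma \ref{lem: duality} and Alexander duality, condition (a) holds exactly when all other boxes of the plane span a connected subcomplex. The case $S=\varnothing$ shows that the boxes which are frozen or outside $\theta$ span a connected subcomplex, and the result follows.
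\end{proof}

\subsection{Proof of Theorem \ref{thm: skew}}

\begin{proof}
The functions $t_b$, $b\in\theta$, form a basis of the group of Laurent monomials in the $x_b$. The exchange ratio at a mutable box is
\begin{equation}\label{eq: cross ratio}
\widehat y_b=\frac{x_{b+\be}\,x_{b+\bn}\,x_{b-\bd}}{x_{b-\be}\,x_{b-\bn}\,x_{b+\bd}}=\frac{t_{b+\be}\,t_{b+\bn}}{t_b\,t_{b+\bd}}.
\end{equation}
Write $x_b^{(j)}$ and $t_b^{(j)}$ for the functions on $S^\circ_{\theta_j}$. The rule $t_b^{(j)}\mapsto t_b$ is an isomorphism of monomial lattices. A box $b\in\theta_j$ is mutable for $U$ exactly when it is mutable for $\theta_j$, and by \eqref{eq: cross ratio} the exchange ratios are preserved. Let $b^*$ be the first of the boxes $b-\bd,b-2\bd,\dots$ which is not in $\theta_j$. Multiplying along the diagonal gives
\begin{equation}\label{eq: formula}
x_b^{(j)}\mapsto x_b/x_{b^*}.
\end{equation}
Here $x_{b^*}$ is either $1$ or a frozen variable of $U$. So the mutable quivers agree and \eqref{eq: quasi} holds, and we get a quasi-cluster isomorphism. The $t_b$ generate the function field. This gives uniqueness, and also compatibility with refinement, since a composition of these maps again preserves all $t_b$.

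It remains to compare \eqref{eq: formula} with $\Phi_a$. As in \cite{GKSS}, let $(a,i)$ be the box in row $i$ and in the $a$-th column from the right. Let $\overline\mu_a$ and $\overline\lambda_a$ be the heights of that column in $\mu$ and $\lambda$. By \cite[Corollary 5.3.3]{GKSS}, $\Phi_a$ preserves the variables of the left part, as does \eqref{eq: formula}. By \cite[Lemma 5.4.6]{GKSS}, it pulls back the variable at $(a',i)$ in the right part to
\[
x_{a',i}\prod_{l}\frac{x_{a,l-a}}{x_{a,l-a+1}},
\]
where $l$ runs over the integers with $a'+\overline\mu_{a'}\le l\le a'+i-1$ and $a+\overline\mu_a\le l\le a+\overline\lambda_a-1$. Since $a'<a$, this range is $a+\overline\mu_a\le l\le a'+i-1$. The expression telescopes to $x_{a',i}/x_{a,a'+i-a}$. The box $(a,a'+i-a)$ is the box of column $a$ on the diagonal through $(a',i)$, so this is \eqref{eq: formula}.
\end{proof}

\begin{thebibliography}{99}
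\bibitem{BFZ} A. Berenstein, S. Fomin, A. Zelevinsky, \emph{Cluster algebras III: Upper bounds and double Bruhat cells}, Duke Math. J. 126 (2005).
\bibitem{DKK} V. Danilov, A. Karzanov, G. Koshevoy, \emph{Combined tilings and separated set-systems}, Selecta Math. 23 (2017).
\bibitem{Deligne} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971).
\bibitem{FG} M. Farber, P. Galashin, \emph{Weak separation, pure domains and cluster distance}, Selecta Math. 24 (2018).
\bibitem{FZ} S. Fomin, A. Zelevinsky, \emph{Cluster algebras II: Finite type classification}, Invent. Math. 154 (2003).
\bibitem{Fraser} C. Fraser, \emph{Quasi-homomorphisms of cluster algebras}, Adv. in Appl. Math. 81 (2016).
\bibitem{FSB} C. Fraser, M. Sherman-Bennett, \emph{Positroid cluster structures from relabeled plabic graphs}, Algebr. Comb. 5 (2022).
\bibitem{GL} P. Galashin, T. Lam, \emph{Positroid varieties and cluster algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. 56 (2023).
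\bibitem{GLlinks} P. Galashin, T. Lam, \emph{Plabic links, quivers, and skein relations}, arXiv:2208.01175.
\bibitem{GSV} M. Gekhtman, M. Shapiro, A. Vainshtein, \emph{Cluster algebras and Poisson geometry}, Amer. Math. Soc., 2010.
\bibitem{GK} A. Goncharov, R. Kenyon, \emph{Dimers and cluster integrable systems}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).
\bibitem{GKSS} E. Gorsky, S. Kim, T. Scroggin, J. Simental, \emph{Splicing skew shaped positroids}, arXiv:2503.04923.
\bibitem{GKSS2} E. Gorsky, S. Kim, T. Scroggin, J. Simental, \emph{Splicing braid varieties}, arXiv:2505.08211.
\bibitem{GS} E. Gorsky, T. Scroggin, \emph{Splicing positroid varieties}, arXiv:2405.15112.
\bibitem{Hlavinka} J. Hlavinka, \emph{Chow vanishing and motives of cluster varieties}, arXiv:2609.19744.
\bibitem{KLS} A. Knutson, T. Lam, D. Speyer, \emph{Positroid varieties: juggling and geometry}, Compos. Math. 149 (2013).
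\bibitem{LS1} T. Lam, D. Speyer, \emph{Cohomology of cluster varieties I: Locally acyclic case}, Algebra Number Theory 16 (2022).
\bibitem{LS2} T. Lam, D. Speyer, \emph{Cohomology of cluster varieties II: Acyclic case}, J. Lond. Math. Soc. 108 (2023).
\bibitem{LZ} B. Leclerc, A. Zelevinsky, \emph{Quasicommuting families of quantum Pl\"ucker coordinates}, Amer. Math. Soc. Transl. Ser. 2, vol. 181 (1998).
\bibitem{Mizuno} Y. Mizuno, \emph{Mutation sequences along weaves and amalgamation of braid varieties}, arXiv:2609.05833.
\bibitem{MS} G. Muller, D. Speyer, \emph{Cluster algebras of Grassmannians are locally acyclic}, Proc. Amer. Math. Soc. 144 (2016).
\bibitem{OPS} S. Oh, A. Postnikov, D. Speyer, \emph{Weak separation and plabic graphs}, Proc. Lond. Math. Soc. 110 (2015).
\bibitem{Postnikov} A. Postnikov, \emph{Total positivity, Grassmannians, and networks}, arXiv:math/0609764.
\bibitem{Scott} J. Scott, \emph{Grassmannians and cluster algebras}, Proc. Lond. Math. Soc. 92 (2006).
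\end{thebibliography}

\end{document}
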